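# When does Ext force a module to be finitely generated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative noetherian local ring, and let $M$ be a module or complex such that $R\simeq\mathbf{R}\mathrm{Hom}_R(M,M)$. We ask whether $M$ must be semidualizing, that is, whether its finiteness is automatic. Over a one-dimensional domain, and for $M$ of full support, the answer is negative exactly when the completion of $R$ has finite rank at least three. This gives faithfully flat counterexamples over regular local rings of every positive dimension. On the other hand, over a Gorenstein local ring of an algebraic variety, every such module with $M\neq\mathfrak mM$ is isomorphic to $R$. Over a complete local ring we classify all such complexes.

## Introduction

In what follows, $(R,\mathfrak m,k)$ is a commutative noetherian local ring with completion $\widehat R$.

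Kubik, Leamer, and Sather-Wagstaff [7] show that finiteness conditions on two modules (noetherian, artinian, mini-max) impose finiteness conditions on their Ext modules. We study the converse in the basic case where the Ext modules are as small as they are for $R$ itself. Call a complex $M$ *homothetic* if the homothety morphism
$$R\longrightarrow \mathbf{R}\mathrm{Hom}_R(M,M)$$
is an isomorphism. For a module, this says that $\mathrm{Hom}_R(M,M)=R$ and $\mathrm{Ext}^i_R(M,M)=0$ for all $i\geq1$.

Homothetic complexes with finitely generated total cohomology are the semidualizing complexes [3]. When $R$ is complete, the homothetic artinian modules are Kubik's quasidualizing modules [6], and certain local cohomology modules give further examples [5]. Each of these theories starts from a finiteness assumption. The artinian examples have small support, so one is led to the following question.

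> Must a homothetic complex with full support have finitely generated cohomology?

This is the case $\mathfrak a=0$ of a question about adic semidualizing complexes, which we recall from Sather-Wagstaff and Wicklein [14]. Our first result, proved in 3.3, shows that the answer is negative and determines exactly when it is so for one-dimensional domains.

**Theorem A.** *Assume that $R$ is a one-dimensional domain with fraction field $Q$, and set $n=\dim_Q(Q\otimes_R\widehat R)$.*

(a) *If $n\leq 2$ or $n$ is infinite, then every homothetic complex with full support has finitely generated total cohomology.*

(b) *If $3\leq n<\infty$, then there is a homothetic torsion-free mini-max module of rank $n-1$ that has full support and is not finitely generated.*

Corollary 3.5 deduces that finiteness fails for faithfully flat modules over suitable regular local rings of each positive dimension. Those rings are not excellent. For the rings of algebraic and analytic geometry we have the following positive result, proved in 5.3. It places no restriction on the size of the module or of the field.

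**Theorem B.** *Assume that $R$ is essentially of finite type over a field, or is excellent and henselian. Let $M$ be a homothetic module with $M\neq\mathfrak mM$. If $R$ is Gorenstein or $M$ is flat, then $M\cong R$.*

Over a complete ring, the noetherian and artinian examples are the two ends of a single family. For $W\subseteq\operatorname{Spec}(R)$, let $\gamma_W$ denote local cohomology with support in $W$; see Fact 1.3. The next result is proved in 2.2.

**Theorem C.** *Assume that $R$ is complete. A complex $M$ is homothetic if and only if $M\simeq\gamma_WC$ for some semidualizing complex $C$ and some set of primes $W$ containing $\mathfrak m$. One can take $C$ to be the derived completion of $M$, and $W=\operatorname{supp}(M)$.*

*In particular, if $M$ is homothetic and $\operatorname{supp}(M)=V(\mathfrak a)$, then $M\simeq\mathbf R\Gamma_{\mathfrak a}C$. Thus, the cohomology of $M$ is noetherian when the support is full, and artinian when the support is $\{\mathfrak m\}$.*

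These theorems do not settle the question for arbitrary complexes over non-complete excellent rings of dimension at least two. We leave that case open.

Several ingredients are due to others. The rings in Example 3.4 are those of F. K. Schmidt and Nagata [11]. Describing finite rank modules over such rings by subspaces of the completion is classical; see Lady [8] and Zanardo [16]. The completion used in Section 4 is Matlis's [9]. The functors $\gamma_W$ come from Neeman [13] and were studied by Nakamura and Yoshino [12]. Formula (1.2.1) is the basis of the theory of cosupport in [2]. The finiteness in Theorems A and B ultimately comes from the Erdős–Kaplansky theorem: the dual of a vector space of infinite dimension $\lambda$ has dimension at least $2^\lambda$.

Section 1 collects background material. Section 2 treats completions and proves Theorem C, and Section 3 proves Theorem A. Section 4 studies $\mathrm{Ext}^1_D(Q,D)$ for a domain $D$ with fraction field $Q$. This is used in Section 5 to prove Theorem B.

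## 1. Foundations

We work in the unbounded derived category and index complexes cohomologically. The letter $K$ denotes the Koszul complex on a generating set of $\mathfrak m$.

**Definition 1.1.** For a prime $\mathfrak p$ with residue field $\kappa(\mathfrak p)$ and a complex $X$, set
$$T_{\mathfrak p}X=\kappa(\mathfrak p)\otimes^{\mathbf L}_RX,\qquad S_{\mathfrak p}X=\mathbf R\mathrm{Hom}_R(\kappa(\mathfrak p),X).$$
These are complexes of $\kappa(\mathfrak p)$-vector spaces. The *support* of $X$ is $\operatorname{supp}(X)=\{\mathfrak p\mid T_{\mathfrak p}X\not\simeq0\}$. It is *full* if it equals $\operatorname{Spec}(R)$.

**Fact 1.2.** Adjointness gives
$$S_{\mathfrak p}\mathbf R\mathrm{Hom}_R(X,X')\simeq\mathbf R\mathrm{Hom}_{\kappa(\mathfrak p)}(T_{\mathfrak p}X,S_{\mathfrak p}X').\tag{1.2.1}$$
The cohomology of the right side in degree $i$ is
$$\prod_j\mathrm{Hom}_{\kappa(\mathfrak p)}(H^jT_{\mathfrak p}X,\,H^{i+j}S_{\mathfrak p}X').$$

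If $K'$ is the Koszul complex on generators of an ideal $\mathfrak a$, then $\operatorname{supp}(K'\otimes X)=V(\mathfrak a)\cap\operatorname{supp}(X)$. When $\mathfrak a=\mathfrak p$, the complex $T_{\mathfrak p}(K'\otimes X)$ is a nonempty finite direct sum of shifts of $T_{\mathfrak p}X$, and likewise for $S_{\mathfrak p}$.

**Fact 1.3** ([13]). A complex with empty support is zero. For $W\subseteq\operatorname{Spec}(R)$, the complexes with support in $W$ form the localizing subcategory generated by $\{\kappa(\mathfrak p)\mid\mathfrak p\in W\}$. Its inclusion has a right adjoint $\gamma_W$.

Hence, a morphism $M\to C$ identifies $M$ with $\gamma_WC$ if and only if $\operatorname{supp}(M)\subseteq W$ and $S_{\mathfrak p}M\to S_{\mathfrak p}C$ is an isomorphism for every $\mathfrak p\in W$. One has $\gamma_{V(\mathfrak a)}=\mathbf R\Gamma_{\mathfrak a}$.

**Fact 1.4** ([4]). For every complex $X$,
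$$\sup\{j\mid H^jT_{\mathfrak m}X\neq0\}=\sup\{j\mid H^j(K\otimes X)\neq0\},$$
$$\inf\{j\mid H^jS_{\mathfrak m}X\neq0\}=\inf\{j\mid H^j\mathrm{Hom}_R(K,X)\neq0\}.$$
Since $\mathrm{Hom}_R(K,X)$ is a shift of $K\otimes X$, the complexes $T_{\mathfrak m}X$, $S_{\mathfrak m}X$, and $K\otimes X$ vanish simultaneously.

The displayed infimum also equals $\inf\{j\mid H^j_{\mathfrak m}(X)\neq0\}$. For a module $X$ with $S_{\mathfrak m}X\not\simeq0$, it is therefore at most $\dim(R)$.

**Fact 1.5** ([1, 15]). Let $\Lambda$ denote derived $\mathfrak m$-adic completion. The complex $\Lambda X$ is represented by a complex of $\widehat R$-modules, and the cone of $X\to\Lambda X$ is annihilated by $K\otimes-$. Call $X$ *complete* if $X\to\Lambda X$ is an isomorphism. We use the following properties.

(a) If $C$ is complete and $K\otimes X\simeq0$, then $\mathbf R\mathrm{Hom}_R(X,C)\simeq0$. In particular, $S_{\mathfrak p}C\simeq0$ for all $\mathfrak p\neq\mathfrak m$.

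(b) Complexes of the form $\Lambda X$ are complete, as are $\widehat R$-complexes with finitely generated cohomology. Completeness passes to cones, to cohomology modules, and from $C$ to $\mathbf R\mathrm{Hom}(X,C)$.

(c) Let $N$ be a complete $\widehat R$-module and $x\in\mathfrak m$. If $N/xN$ is finitely generated, then so is $N$. If $N/xN=0$, then $N=0$.

Suppose that $C$ is a complete $\widehat R$-complex, and that $M\to C$ is a morphism over $R$ whose cone is annihilated by $K\otimes-$. The cone of $\widehat R\otimes_RM\to C$ has the same property. So (a), applied over $\widehat R$, gives
$$\mathbf R\mathrm{Hom}_{\widehat R}(C,C)\simeq\mathbf R\mathrm{Hom}_R(M,C).\tag{1.5.1}$$

**Lemma 1.6.** *Let $X$ be a complex whose cohomology is bounded and annihilated by $\mathfrak m$. Set $\lambda=\sum_j\dim_kH^j(X)$.*

(a) *If $\lambda$ is finite, then every $H^iT_{\mathfrak m}X$ and $H^iS_{\mathfrak m}X$ is finite-dimensional.*

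(b) *If $\lambda$ is infinite, then all these spaces have dimension at most $\lambda$, and some $H^iT_{\mathfrak m}X$ has dimension exactly $\lambda$.*

*Proof.* For a $k$-vector space $V$, each of $\mathrm{Tor}_i^R(k,V)$ and $\mathrm{Ext}^i_R(k,V)$ is a finite direct sum of copies of $V$. Truncation triangles now give (a) and the upper bound in (b).

For the last assertion, choose the largest $j$ with $\dim_kH^j(X)=\lambda$. Consider the exact sequence
$$H^{j-1}T_{\mathfrak m}(\tau^{>j}X)\to H^jT_{\mathfrak m}(\tau^{\leq j}X)\to H^jT_{\mathfrak m}X.$$
The middle term is $H^j(X)$, and the left term has dimension less than $\lambda$. So the right term has dimension at least $\lambda$. ∎

## 2. Completions of Homothetic Complexes

We first show that finiteness is always automatic after completion.

**Lemma 2.1.** *If $M$ is homothetic, then $C=\Lambda M$ is a semidualizing $\widehat R$-complex.*

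*Proof.* By (1.2.1), we have
$$S_{\mathfrak m}R\simeq\mathbf R\mathrm{Hom}_k(T_{\mathfrak m}M,S_{\mathfrak m}M).$$
The left side is nonzero, has finite-dimensional cohomology in each degree, and has no cohomology in negative degrees. It follows that:

- each $H^jT_{\mathfrak m}M$ is finite-dimensional;
- $H^jT_{\mathfrak m}M=0$ for $j\gg0$;
- $H^jS_{\mathfrak m}M=0$ for $j\ll0$.

Fact 1.4 shows that $K\otimes M$ has bounded cohomology. Lemma 1.6(b), together with Fact 1.2, shows that this cohomology has finite length.

Write $K=K(x_1,\dots,x_e)$, and set $C_i=K(x_1,\dots,x_i)\otimes C$. Each $C_i$ is complete, and $C_e\simeq K\otimes M$. There are injections
$$H^j(C_{i-1})/x_iH^j(C_{i-1})\hookrightarrow H^j(C_i).$$
By Fact 1.5(c) and descending induction on $i$, the total cohomology of $C$ is finitely generated over $\widehat R$.

Under (1.5.1), the composition $R\to\widehat R\to\mathbf R\mathrm{Hom}_{\widehat R}(C,C)$ is the composition
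$$R\xrightarrow{\ \simeq\ }\mathbf R\mathrm{Hom}_R(M,M)\to\mathbf R\mathrm{Hom}_R(M,C).$$
This morphism and $R\to\widehat R$ both become isomorphisms after applying $K\otimes-$. Hence, so does the homothety morphism of $C$. The cone of that homothety morphism is complete, so it is zero by Fact 1.5(a). ∎

**2.2 (Proof of Theorem C).** Let $M$ be homothetic. Set $C=\Lambda M$ and $W=\operatorname{supp}(M)$. By Lemma 2.1, the complex $C$ is semidualizing, and $\mathfrak m\in W$.

The morphism $S_{\mathfrak m}M\to S_{\mathfrak m}C$ is an isomorphism by Facts 1.4 and 1.5. Let $\mathfrak p\in W$ with $\mathfrak p\neq\mathfrak m$. Since $R$ and $C$ are complete, we have $S_{\mathfrak p}R\simeq0\simeq S_{\mathfrak p}C$. Formula (1.2.1) gives
$$\mathbf R\mathrm{Hom}_{\kappa(\mathfrak p)}(T_{\mathfrak p}M,S_{\mathfrak p}M)\simeq0.$$
As $T_{\mathfrak p}M\not\simeq0$, we conclude that $S_{\mathfrak p}M\simeq0$. Thus $M\simeq\gamma_WC$ by Fact 1.3.

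Conversely, let $C$ be semidualizing, let $\mathfrak m\in W$, and set $M=\gamma_WC$. The cone of $M\to C$ is annihilated by $S_{\mathfrak m}$, hence by $K\otimes-$. Adjointness and Fact 1.5(a) give
$$\mathbf R\mathrm{Hom}_R(M,M)\simeq\mathbf R\mathrm{Hom}_R(M,C)\simeq\mathbf R\mathrm{Hom}_R(C,C)\simeq R,$$
and these isomorphisms are compatible with homotheties.

The remaining statements follow from $\gamma_{V(\mathfrak a)}=\mathbf R\Gamma_{\mathfrak a}$ and the fact that each $H^i_{\mathfrak m}(C)$ is artinian. ∎

## 3. One-Dimensional Domains

Through 3.3, assume that $R$ is a one-dimensional domain with fraction field $Q$, and fix $0\neq x\in\mathfrak m$. The ring
$$A=Q\otimes_R\widehat R=\widehat R[1/x]$$
is artinian, of dimension $n$ over $Q$. We have $Q\cap\widehat R=R$, and $A=Q+x^N\widehat R$ for every $N\geq0$. In particular, $\widehat R/R\cong A/Q$.

The next result reduces the problem to linear algebra.

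**Lemma 3.1.** *Assume that $n\geq2$, and let $M$ be a homothetic complex with full support. After shifting $M$, there are a finitely generated $\widehat R$-module $C$ on which $x$ is regular, and a nonzero proper $Q$-subspace $Y$ of $U=C[1/x]$, with the following properties.*

(a) *The $A$-module $U$ is faithful.*

(b) *There is an exact triangle $M\to C\to U/Y\to M[1]$.*

(c) *The map $\mu\colon A/Q\to\mathrm{Hom}_Q(Y,U/Y)$ given by $\mu(a)(y)=ay+Y$ is bijective.*

*Proof.* Set $C=\Lambda M$. A semidualizing complex over a Cohen–Macaulay local ring has cohomology in only one degree [3]. By Lemma 2.1, we may therefore assume that $C$ is a semidualizing $\widehat R$-module. It is faithful and has the same associated primes as $\widehat R$. So $x$ is regular on $C$, and (a) holds.

Let $Z$ be the cone of $M\to C$. Since $\mathfrak m\notin\operatorname{supp}(Z)$, the element $x$ acts invertibly on $Z$. Thus $Z$ is a complex of $Q$-vector spaces. Set $Y=Q\otimes_RM$, which is nonzero because $M$ has full support. There is an exact triangle $Y\to U\to Z\to Y[1]$.

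Applying $\mathbf R\mathrm{Hom}_R(M,-)$ to $M\to C\to Z$, and using (1.5.1), we obtain an exact triangle
$$R\to\widehat R\to\mathbf R\mathrm{Hom}_Q(Y,Z)\to R[1].\tag{3.1.1}$$
Hence $\mathbf R\mathrm{Hom}_Q(Y,Z)\simeq A/Q$ is nonzero and concentrated in degree zero. It follows that $Y$ and $Z$ are both nonzero and have cohomology in one and the same degree. Since $U\neq0$, that degree is zero.

Thus $Y\subseteq U$ and $Z=U/Y$, which gives (b). The second morphism in (3.1.1) sends $a$ to the composition $M\to C\xrightarrow{a}C\to Z$. This gives (c). ∎

**Lemma 3.2.** *In the setting of Lemma 3.1, one has $AY=U$, and $r=\dim_QY$ is finite. If $n=2$ or $n$ is infinite, then $r=1$.*

*Proof.* The surjectivity of $\mu$ implies that $AY=U$. Choose a finite-dimensional subspace $Y_0\subseteq Y$ with $AY_0=U$, and set
$$P=\{a\in A\mid aY_0\subseteq Y\}.$$
Since $U$ is faithful, $P$ embeds in $\mathrm{Hom}_Q(Y_0,Y)$. On the other hand, $\mu$ identifies $P/Q$ with $\mathrm{Hom}_Q(Y/Y_0,U/Y)$. If $r$ were infinite, these descriptions would give $2^r\leq\dim_QP\leq r$. So $r$ is finite.

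If $n=2$, then $1=n-1=r\cdot\dim_Q(U/Y)$, so $r=1$.

Assume that $n$ is infinite, and consider the $A$-linear injection
$$A\to\mathrm{Hom}_Q(Y,U)\cong U^r$$
given by multiplication. Since $\mu$ is surjective, the cokernel is a quotient of the vector space $\mathrm{Hom}_Q(Y,Y)$. Thus, the cokernel has finite dimension over $Q$.

Some local factor $A_1$ of $A$ has infinite dimension over $Q$. Since $A_1$ is artinian, its residue field does as well. So no nonzero $A_1$-module has finite dimension over $Q$, and it follows that $A_1\cong(A_1\otimes_AU)^r$. A local ring is indecomposable as a module over itself, so $r=1$. ∎

**3.3 (Proof of Theorem A).** (a) If $n=1$, then $R$ is complete and Theorem C applies. Otherwise, Lemmas 3.1 and 3.2 give $Y=Qy$, where $U=Ay$ is free on $y$. Choose $N$ such that
$$x^N\widehat Ry\subseteq C\subseteq x^{-N}\widehat Ry.$$
The first containment gives $C+Y=U$. So Lemma 3.1(b) shows that $M\simeq C\cap Y$. The second containment gives $C\cap Y\subseteq x^{-N}Ry$. Hence $M$ is finitely generated.

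(b) Let $C$ be a canonical module for $\widehat R$. Then $U=C[1/x]$ is a canonical module for the finite-dimensional $Q$-algebra $A$, so we may identify $U$ with $\mathrm{Hom}_Q(A,Q)$. Set
$$Y=\{\varphi\in U\mid\varphi(1)=0\},\qquad M=C\cap Y.$$
Evaluation at $1$ identifies $U/Y$ with $Q$. The map $\mu\colon A/Q\to\mathrm{Hom}_Q(Y,Q)$ is then $\mu(a)(\varphi)=\varphi(a)$. This is the biduality map of $A/Q$, so it is bijective.

In particular, $AY=U$. Given $u\in U$, write $u=\sum a_iy_i$ with $a_i\in A$ and $y_i\in Y$. Choose $N$ with $x^Ny_i\in C$ for all $i$. Since $a_i\in Q+x^N\widehat R$, we obtain $u\in Y+C$. Thus, there is an exact sequence
$$0\to M\to C\to Q\to0.\tag{3.3.1}$$

By (1.5.1), we have $\mathbf R\mathrm{Hom}_R(M,C)\simeq\widehat R$. Also, $\mathbf R\mathrm{Hom}_R(M,Q)\simeq\mathrm{Hom}_Q(Y,Q)\cong A/Q$. The map between these induced by (3.3.1) is the natural surjection $\widehat R\to A/Q$, whose kernel is $R$. Therefore $M$ is homothetic.

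The module $M$ is torsion-free of rank $n-1$, and $M/\mathfrak mM\cong C/\mathfrak mC\neq0$. So $M$ has full support. It is mini-max, since its quotient by a free submodule of rank $n-1$ embeds in the artinian module $(Q/R)^{n-1}$.

If $M$ were finitely generated, then (3.3.1) would give $C\cong\widehat R\otimes_RM$. Inverting $x$ and taking dimensions over $Q$, we would get $n=n(n-1)$. This is impossible for $n\geq3$. ∎

The hypothesis of Theorem A(b) can hold for a discrete valuation ring.

**Example 3.4.** Let $p\geq3$ be prime, and set
$$k=\mathbb F_p(a_0,a_1,\dots),\qquad F=k((t)),\qquad f=\sum_i a_it^i,$$
where the $a_i$ are indeterminates. The coefficients of any element of $F_0=F^p(k,t)$ lie in a finite extension of $k^p$. Hence $f\notin F_0$.

Extend $\{f\}$ to a $p$-basis of $F$ over $F_0$. Let $Q$ be the field generated over $F_0$ by the other elements of this basis. Then $[F:Q]=p$, and $R=Q\cap k[[t]]$ is a discrete valuation ring with fraction field $Q$ and completion $k[[t]]$. So $n=p$, and the module from 3.3 can be taken to be
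$$M=k[[t]]\cap(Q+Qf+\dots+Qf^{p-2}).$$

**Corollary 3.5.** *For each $d\geq1$, there is a regular local ring of dimension $d$ with a faithfully flat homothetic module that is not finitely generated.*

*Proof.* Take $R$ and $M$ as in Example 3.4. Write $\mathbf z=z_1,\dots,z_{d-1}$, and set $R'=R[[\mathbf z]]$ and $M'=M[[\mathbf z]]$.

The module $M'$ is the $\mathbf z$-adic completion of the flat module $R'\otimes_RM$, so it is flat. Since $M'/\mathbf zM'\cong M$, it is faithfully flat and not finitely generated.

The map $R'\otimes_RM\to M'$ becomes an isomorphism after tensoring with the Koszul complex on $\mathbf z$. The $\mathbf z$-adic version of Fact 1.5(a) then gives
$$\mathbf R\mathrm{Hom}_{R'}(M',M')\simeq\mathbf R\mathrm{Hom}_R(M,M[[\mathbf z]])\simeq R[[\mathbf z]],$$
compatibly with homotheties. ∎

## 4. Extensions of the Fraction Field

The obstruction in Theorem A(b) is a nonzero finite-dimensional space $\mathrm{Ext}^1_R(Q,R)\cong\widehat R/R$. In this section we show that no such space occurs for the rings in Theorem B. Let $(D,\mathfrak n)$ be a noetherian local domain that is not a field, and let $Q$ be its fraction field.

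**Lemma 4.1.** *The ring $D'=\varprojlim_{0\neq x\in D}D/xD$ embeds in $\widehat D$, with image contained in $D+x\widehat D$ for each $x\neq0$. Moreover, $D'/D\cong\mathrm{Ext}^1_D(Q,D)$.*

*Proof.* Each $\mathfrak n^j$ contains a nonzero element, so there is a natural map $D'\to\widehat D$. It is injective because each $D/xD$ is $\mathfrak n$-adically separated. Suppose that $\alpha\in D'$ has component $a+xD$. Then its image lies in
$$a+\bigcap_j(x\widehat D+\mathfrak n^j\widehat D)=a+x\widehat D.$$

Since $Q/D$ is the directed union of the modules $x^{-1}D/D$, we have
$$\mathrm{Ext}^1_D(Q/D,D)\cong\mathrm{Hom}_D(Q/D,Q/D)\cong D'.$$
Now apply $\mathrm{Hom}_D(-,D)$ to $0\to D\to Q\to Q/D\to0$, and use $\mathrm{Hom}_D(Q,D)=0$. ∎

**Proposition 4.2.** *Assume that $D$ is essentially of finite type over a field, or is excellent and henselian. Then $\mathrm{Ext}^1_D(Q,D)$ is either zero or infinite-dimensional over $Q$.*

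*Proof.* In the first case, we may enlarge the ground field to a field $k'\subseteq D$ such that $D$ is the local ring of an affine $k'$-variety at a closed point.

Suppose first that this variety is a curve. Then $D'=\widehat D$ contains $k'[[t]]$ for any nonzero $t\in\mathfrak n$. The field $Q$ is finite over $k'(t)$, whereas $k'((t))$ is not. So $\widehat D/D$ is infinite-dimensional over $Q$.

In the remaining cases, assume that $\mathrm{Ext}^1_D(Q,D)$ is finite-dimensional, and let $\alpha\in D'$. We show that $\alpha\in D$.

The element $\alpha$ is algebraic over $Q$. Since $Q\cap\widehat D=D$, we may multiply $\alpha$ by a nonzero element of $D$ and assume that it is a root of a monic polynomial $g$ over $D$. Let $B$ be the integral closure of $D$ in a splitting field of $g$. By excellence, $B$ is finite over $D$, and
$$B\otimes_D\widehat D=\prod_{\mathfrak r}\widehat{B_{\mathfrak r}}$$
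is a product of domains, indexed by the maximal ideals $\mathfrak r$ of $B$. Since $g$ splits over $B$, the image of $\alpha$ in $\widehat{B_{\mathfrak r}}$ is a root $\alpha_{\mathfrak r}\in B$ of $g$.

We claim that $\alpha_{\mathfrak r}$ is independent of $\mathfrak r$. This is clear in the henselian case, where $B$ is local. Otherwise, two maximal ideals $\mathfrak r,\mathfrak r'$ of $B$ correspond to closed points of an irreducible variety of dimension at least two. Any two such points lie on an irreducible curve; see [10, §6], applied after passing to an algebraic closure of $k'$. Thus, there is a nonzero prime $\mathfrak q\subseteq\mathfrak r\cap\mathfrak r'$.

Fix $0\neq x\in\mathfrak q\cap D$. For each $N$, Lemma 4.1 provides $a\in D$ with $\alpha-a\in x^N\widehat D$. Then
$$\alpha_{\mathfrak r}-a\in x^N\widehat{B_{\mathfrak r}}\cap B_{\mathfrak r}=x^NB_{\mathfrak r}\subseteq x^NB_{\mathfrak q},$$
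and similarly for $\mathfrak r'$. Hence $\alpha_{\mathfrak r}-\alpha_{\mathfrak r'}\in\bigcap_Nx^NB_{\mathfrak q}=0$, which proves the claim.

We now have $1\otimes\alpha=\beta\otimes1$ in $B\otimes_D\widehat D$ for some $\beta\in B$. The image of $\beta$ in $(B/D)\otimes_D\widehat D$ is zero. By faithful flatness, $\beta\in D$ and $\alpha=\beta$. ∎

## 5. Freeness of Homothetic Modules

We now use the homothety condition to detect the groups from Section 4. The first lemma locates them in $S_{\mathfrak p}R$.

**Lemma 5.1.** *Let $\mathfrak p\neq\mathfrak m$ be prime. Set $D=R/\mathfrak p$, $Q=\kappa(\mathfrak p)$, and $\delta=\operatorname{depth}(R_{\mathfrak p})$. Then $H^jS_{\mathfrak p}R=0$ for $j\leq\delta$, and*
$$H^{\delta+1}S_{\mathfrak p}R\cong\mathrm{Ext}^1_D(Q,D)^c$$
*for some integer $c\geq1$.*

*Proof.* Let $N$ be a finitely generated $D$-module. Nakayama's Lemma gives $\mathrm{Hom}_D(Q,N)=0$. If $N$ is torsion, then it is annihilated by an element that acts invertibly on $Q$, so $\mathrm{Ext}^a_D(Q,N)=0$ for all $a$. If $N$ has rank $c$, then it contains $D^c$ with torsion quotient. Hence $\mathrm{Ext}^a_D(Q,N)\cong\mathrm{Ext}^a_D(Q,D)^c$ for all $a$.

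The $D$-module $\mathrm{Ext}^b_R(D,R)$ is torsion for $b<\delta$, and it has positive rank for $b=\delta$. The conclusion follows from the spectral sequence
$$\mathrm{Ext}^a_D(Q,\mathrm{Ext}^b_R(D,R))\Longrightarrow H^{a+b}S_{\mathfrak p}R.\qquad∎$$

**Theorem 5.2.** *Let $M$ be a homothetic module with $M\neq\mathfrak mM$. Assume that $R$ is Gorenstein or that $M$ is flat. If $M\not\cong R$, then there is a prime $\mathfrak p\neq\mathfrak m$ such that*
$$0<\dim_{\kappa(\mathfrak p)}\mathrm{Ext}^1_{R/\mathfrak p}(\kappa(\mathfrak p),R/\mathfrak p)<\infty.$$

*Proof.* **Step 1: $M$ contains a pure copy of $R$.** By (1.2.1), we have
$$S_{\mathfrak m}R\simeq\mathbf R\mathrm{Hom}_k(T_{\mathfrak m}M,S_{\mathfrak m}M).$$
If $R$ is Gorenstein, then the left side has one-dimensional total cohomology, and hence so does $T_{\mathfrak m}M$. If $M$ is flat, then $T_{\mathfrak m}M\simeq M/\mathfrak mM$ and $S_{\mathfrak m}M\simeq S_{\mathfrak m}R\otimes_kM/\mathfrak mM$. Comparing dimensions in degree $\operatorname{depth}(R)$ gives $\dim_kM/\mathfrak mM=1$.

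In both cases, an element $y\in M\smallsetminus\mathfrak mM$ defines a map $y\colon R\to M$ such that $T_{\mathfrak m}y$ is an isomorphism. It follows that $R/\mathfrak m^j\to M/\mathfrak m^jM$ is bijective for all $j$. So the completion map $R\to\widehat R$ factors through $y$, and $y$ is a pure monomorphism.

Set $L=M/Ry$. Then $L\neq0$ and $\mathfrak m\notin\operatorname{supp}(L)$. If $M$ is flat, then so is $L$.

**Step 2: a duality for $L$.** Apply $\mathbf R\mathrm{Hom}_R(-,M)$ to $0\to R\to M\to L\to0$. The composition $R\simeq\mathbf R\mathrm{Hom}_R(M,M)\to M$ is $y$. Therefore
$$\mathbf R\mathrm{Hom}_R(L,M)\simeq L[-1].\tag{5.2.1}$$

Choose $\mathfrak p$ maximal in $\operatorname{supp}(L)$, and write $\kappa=\kappa(\mathfrak p)$. Let $K'$ be the Koszul complex on generators of $\mathfrak p$, and set $X=K'\otimes L$. Then $\operatorname{supp}(X)=\{\mathfrak p\}$.

For $s\notin\mathfrak p$, the cone of multiplication by $s$ on $X$ has empty support. So $s$ acts invertibly on $X$, and $X\simeq K'\otimes L_{\mathfrak p}$. Applying Fact 1.2 to the cone of $L\to L_{\mathfrak p}$, we get
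$$S_{\mathfrak p}L\simeq\mathbf R\mathrm{Hom}_{R_{\mathfrak p}}(\kappa,L_{\mathfrak p}).$$
This complex is nonzero by Fact 1.4. Formulas (1.2.1) and (5.2.1) give, for every $j$, an isomorphism
$$\prod_{i\geq0}\mathrm{Hom}_\kappa\big(\mathrm{Tor}^R_i(\kappa,L),\,H^{j-i}S_{\mathfrak p}M\big)\cong H^{j-1}S_{\mathfrak p}L.\tag{5.2.2}$$
In particular, $S_{\mathfrak p}M\not\simeq0$.

**Step 3: finiteness.** The cohomology of $X$ is bounded and consists of $\kappa$-vector spaces. Let $\lambda$ be its total dimension, and suppose that $\lambda$ is infinite.

By Lemma 1.6(b) over $R_{\mathfrak p}$ and Fact 1.2, some $\mathrm{Tor}^R_i(\kappa,L)$ has dimension $\lambda$, while every $H^jS_{\mathfrak p}L$ has dimension at most $\lambda$. For a suitable $j$, the left side of (5.2.2) then has dimension at least $2^\lambda$. This is a contradiction.

Hence $\lambda$ is finite, and every $H^jS_{\mathfrak p}L$ is finite-dimensional by Lemma 1.6(a). Some $\mathrm{Tor}^R_i(\kappa,L)$ is nonzero, so (5.2.2) shows that every $H^jS_{\mathfrak p}M$ is finite-dimensional too. The exact triangle $S_{\mathfrak p}R\to S_{\mathfrak p}M\to S_{\mathfrak p}L\to S_{\mathfrak p}R[1]$ gives the same conclusion for $S_{\mathfrak p}R$.

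**Step 4: nonvanishing.** Let $z$ and $g$ be the least degrees in which $S_{\mathfrak p}M$ and $S_{\mathfrak p}L$, respectively, have nonzero cohomology. Let $w\geq0$ be least such that $\mathrm{Tor}^R_w(\kappa,L)\neq0$. Comparing least nonzero degrees in (5.2.2) gives $z+w=g+1$.

Set $\delta=\operatorname{depth}(R_{\mathfrak p})$. If $R$ is Gorenstein, then $g\leq\dim(R_{\mathfrak p})=\delta$ by Fact 1.4. If $M$ is flat, then $L$ is flat with $\kappa\otimes_RL\neq0$, so $g=\delta$. In both cases, $z\leq\delta+1$.

Purity of $y$ implies that $H^0T_{\mathfrak p}M\neq0$. Since
$$S_{\mathfrak p}R\simeq\mathbf R\mathrm{Hom}_\kappa(T_{\mathfrak p}M,S_{\mathfrak p}M),$$
we obtain $H^zS_{\mathfrak p}R\neq0$. Lemma 5.1 now forces $z=\delta+1$.

Thus $H^{\delta+1}S_{\mathfrak p}R$ is nonzero, and it is finite-dimensional by Step 3. Lemma 5.1 gives the desired conclusion. ∎

**5.3 (Proof of Theorem B).** For each prime $\mathfrak p\neq\mathfrak m$, the domain $R/\mathfrak p$ satisfies the hypotheses of Proposition 4.2. So no prime as in Theorem 5.2 exists, and $M\cong R$. ∎

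**Remark 5.4.** Theorem B needs a hypothesis on the ring beyond regularity, by Corollary 3.5. It also needs the condition $M\neq\mathfrak mM$: over a complete local ring of positive dimension, the injective hull of $k$ is homothetic and is not finitely generated.
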